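\documentclass[a4paper]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\argmin}{argmin}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\val}{val}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the Complexity of the Stackelberg Minimum Spanning Tree Game
  in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  In the Stackelberg minimum spanning tree game (StackMST), a leader
  prices some edges of an $n$-vertex graph and a follower then buys a
  minimum spanning tree. We prove that maximizing the leader's revenue
  is W[1]-hard in the treewidth~$t$, even in planar graphs. This
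  settles a question left open in~\cite{cardinal13}. We also reduce
  the running time for fixed treewidth from $n^{O(t^2)}$ to
  $n^{O(t)}$, and show that $(1-\eps)$-approximation is
  fixed-parameter tractable.

  We then give the first approximation scheme for planar graphs and,
  more generally, for graphs excluding a fixed minor. For
  fixed~$\eps$, it takes time $n^{O(\log\log n)}$. It takes polynomial
  time if the ratio between the positive fixed costs is
  $n^{O(1/\log\log n)}$. For arbitrary costs, it yields a
  polynomial-time $O(\log\log n)$-approximation, where the previous
  guarantee was $O(\log n)$.
\end{abstract}

\section{Introduction}

Pricing problems form a classical family of bilevel optimization
problems. A leader announces prices for the items she owns. A follower
then buys a cheapest feasible combination of these items and of other
items whose costs are fixed. The leader earns what he pays for her
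items, so she has to weigh high prices against the risk of being
replaced. We refer to~\cite{briest12} for a general treatment.

This paper deals with the case in which the follower buys a spanning
tree, introduced by Cardinal \emph{et al.}~\cite{cardinal11}. One may
think of a carrier who rents out connections in competition with
providers whose tariffs are known, and of a customer who has to link
all of his sites. Since the connections are geographical, planar and
nearly planar networks are of particular interest.

Formally, let $G=(V,E^\ell\cup E^f)$ be a graph on $n$~vertices,
possibly with parallel edges. The leader's edges~$E^\ell$ and the
follower's edges~$E^f$ are disjoint, $(V,E^f)$ is connected, and costs
$d\colon E^f\to\mathbb{Q}_{\ge0}$ are given. The problem reads
\begin{equation}\tag{StackMST}
\begin{aligned}
  \max~ & p(T\cap E^\ell)\\
  \text{s.t.}~ & p\colon E^\ell\to\mathbb{R}_{\ge0}\cup\{\infty\}\\
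  & T\in\argmin\,\{\,p(T'\cap E^\ell)+d(T'\cap E^f)\mid
     T'\text{ is a spanning tree of }G\,\}\;.
\end{aligned}
\end{equation}
We denote its value by~$\OPT$. As usual, the follower runs Kruskal's
algorithm and scans the leader's edges first in case of ties. We
write~$k$ for the number of distinct costs and~$W$ for the ratio
between the largest and the smallest positive cost.

Selling more edges is not always better. Suppose that the follower's
edges $\{v_1,v_2\}$ and $\{v_2,v_3\}$ cost~$1$ and~$5$, and that the
leader owns edges from~$v_3$ to both~$v_1$ and~$v_2$. She can sell one
of them at price~$5$. If she wants to sell both, they compete with the
edge $\{v_1,v_2\}$, and she earns only~$2$.

StackMST is APX-hard, and the best uniform price approximates it
within a factor of $\min\{k,1+\ln|E^\ell|,1+\ln
W\}$~\cite{cardinal11}. Better guarantees are known for complete
graphs~\cite{bilo15}. The work closest to ours is a second paper by
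Cardinal \emph{et al.}~\cite{cardinal13}. It proves NP-hardness in
planar graphs with costs~$1$ and~$2$, and solves instances with
$m$~edges and treewidth~$t$ in time $2^{O(t^3)}m+m^{O(t^2)}$. It
leaves open whether StackMST is fixed-parameter tractable in~$t$, and
whether planar instances admit a polynomial-time approximation scheme.
We are not aware of published progress on either question, nor of a
published ratio for planar graphs that beats the general one.

We settle the first question: StackMST is W[1]-hard in the treewidth,
even in planar graphs. On the other hand, it is fixed-parameter
tractable in $t+k$, and it can be solved in time~$n^{O(t)}$. An
exponent of~$o(t)$ would give an exponent of~$o(\kappa)$ for finding a
clique of size~$\kappa$.

For the second question, we give a deterministic approximation scheme
for every class of graphs excluding a fixed minor. It runs in
polynomial time for $W\le n^{O(1/\log\log n)}$, a range that includes
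the NP-hard instances of~\cite{cardinal13}. For arbitrary costs we
fall short of polynomial time: the scheme needs time $n^{O(\log\log
  n)}$, and in polynomial time we obtain the ratio $O(\log\log n)$.

Our arguments have parallels in the analysis of the bilevel minimum spanning
tree problem by Buchheim, Henke, and Hommelsheim~\cite{buchheim22},
where the leader selects edges instead of prices. Their key idea is
that a greedy follower only reacts to the partition into components
created by the leader, and that he reacts monotonically. They derive
hardness by making the leader connect some vertices while keeping
others apart, and algorithms by enumerating partitions. With prices,
there is one partition for each cost level. In our hardness proof, the
level up to which a vertex is kept apart from the rest encodes a
number. In our approximation scheme, their monotonicity argument is used in a
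preprocessing step, and monotonicity of the prices allows us to delete
leader's edges. Follower's edges cannot be deleted in this way, so
Baker's technique~\cite{baker94} does not apply directly. We show that
deleting an $\eps$-fraction of the leader's edges alone already leads
to treewidth $O(\eps^{-1}\log n)$.

Section~\ref{sec:restrictions} collects the simplifications used
later. The hardness result is proved in Section~\ref{sec:complexity}.
Section~\ref{sec:fpt} contains the algorithms for bounded treewidth
and Section~\ref{sec:algo} those for minor-free graphs. The remaining
gap is discussed in Section~\ref{sec:conc}.

\section{Restricted sets of instances}
\label{sec:restrictions}

Throughout, $\log$ is the binary logarithm, $0<\eps\le\frac12$, and
$\poly$ stands for a polynomial in the input length. When we consider
$K_h$-minor-free graphs, $h$ is fixed, and constants may depend on it.

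We first eliminate the prices. The \emph{bottleneck distance} of two
vertices in an edge-weighted graph is the least~$\gamma\ge0$ such that
the edges of weight at most~$\gamma$ connect them. For $e\in
X\subseteq E^\ell$, let $\pi_X(e)$ be the bottleneck distance of the
ends of~$e$ in $(X\setminus\{e\})\cup E^f$, where leader's edges have
weight~$0$ and follower's edges have weight~$d$. Set
$\rev(X)\coloneqq\sum_{e\in X}\pi_X(e)$. The following is a
reformulation of~\cite[Lemma~2]{cardinal11}.

\begin{lemma}\label{lem:prices}
  If $X$ is the set of leader's edges sold under prices~$p$, then
  $p(e)\le\pi_X(e)$ for all $e\in X$. Conversely, for every
  $X\subseteq E^\ell$, the prices $\pi_X$ on~$X$ and $\infty$
  elsewhere yield the revenue $\rev(X)$. In particular,
  $\OPT=\max_X\rev(X)$.
\end{lemma}
\begin{proof}
  Let $T$ be the follower's tree and $e\in X$. The cut between the two
  components of $T\setminus\{e\}$ contains no other edge of~$X$, and
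  all follower's edges in it cost at least~$p(e)$. Hence
  $\pi_X(e)\ge p(e)$.

  For the converse, let $\pi_X(e)>0$. Each edge scanned before~$e$
  belongs to $X\setminus\{e\}$ or is a follower's edge of cost less
  than~$\pi_X(e)$. These edges do not connect the ends of~$e$, so $e$
  is sold.
\end{proof}

From now on, a solution is a set $X\subseteq E^\ell$. Loops can be
discarded, and among parallel leader's edges it suffices to keep one.
Part~(c) of the next lemma is the monotonicity argument
of~\cite[Lemma~3]{buchheim22}.

\begin{lemma}\label{lem:monotone}
  The following statements hold.
  \begin{itemize}
  \item[(a)] If $e\in X'\subseteq X$, then $\pi_{X'}(e)\ge\pi_X(e)$.
  \item[(b)] Let $g$ be nondecreasing with $g(0)=0$. Replacing $d$ by
    $g\circ d$ turns each $\pi_X(e)$ into $g(\pi_X(e))$.
  \item[(c)] Identifying the vertices of a set $Z\subseteq V$ does not
    increase any $\pi_X(e)$, and it decreases $\OPT$ by at most
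    $|Z|\max d$.
  \end{itemize}
\end{lemma}
\begin{proof}
  All but the last assertion follow from the definition of~$\pi_X$.
  For the last one, run Kruskal's algorithm before and after the
  identification, with the same optimum prices and the same order of
  edges. An edge is rejected exactly if earlier edges connect its
  ends. So the second tree is a subset of the first, and it lacks at
  most $|Z|$ edges. By Lemma~\ref{lem:prices}, no sold edge has a
  price above~$\max d$.
\end{proof}

We call an instance \emph{reduced} if $E^f$ is a spanning tree, all
costs are positive, and every vertex is incident to a leader's edge.

\begin{lemma}\label{lem:reduced}
  Every instance with $\OPT>0$ can be turned into an equivalent
  reduced instance in polynomial time, by deleting and contracting
  edges.
\end{lemma}
\begin{proof}
  As in~\cite[Corollary~4]{buchheim22}, keep only a minimum spanning
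  tree of $(V,E^f)$. Every deleted edge can be bypassed by edges that
  are not more expensive. Next, contract all edges of cost~$0$ and
  discard loops. Finally, as long as some vertex~$v$ has no leader's
  edge, contract a cheapest edge~$f$ at~$v$. A path between two
  vertices other than~$v$ that uses~$f$ also uses a second edge
  at~$v$, which costs at least~$d(f)$. Hence none of these steps
  changes a value~$\pi_X(e)$.
\end{proof}

The next two reductions lose a small fraction of the revenue. In both,
a solution of the new instance has at least the same value in the
original one. We define $\Delta\coloneqq\max_{e\in
  E^\ell}\pi_{\{e\}}(e)$, so that
\begin{equation}\label{eq:delta}
  \pi_X(e)\le\Delta\le\OPT\quad\text{for all }e\in X\subseteq E^\ell\;.
\end{equation}
Instances with $\Delta=0$ are trivial and will be ignored.

\begin{lemma}\label{lem:round}
  At the loss of a factor $1-2\eps$, we may assume
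  $k=O(\eps^{-1}\log(n/\eps))$.
\end{lemma}
\begin{proof}
  Let $g(c)$ be the largest number of the form $\Delta(1-\eps)^i$,
  with integer $i\ge0$, in the interval $[\eps\Delta/n,c]$, and let
  $g(c)\coloneqq0$ if there is none. Then $g(c)\le c$, and
  $g(c)\ge(1-\eps)c-\eps\Delta/n$ for $c\le\Delta$. Some optimum
  solution has fewer than $n$ edges, so the claim follows from
  Lemma~\ref{lem:monotone}(b) and~\eqref{eq:delta}.
\end{proof}

\begin{lemma}\label{lem:small}
  At the loss of a factor $1-\eps$, a $K_h$-minor-free instance can be
  split in polynomial time into independent $K_{h+1}$-minor-free
  instances, each having at most $\min\{n,O(W^2/\eps^2)\}$ vertices.
\end{lemma}
\begin{proof}
  We may assume that the instance is reduced. A maximal forest
  in~$E^\ell$ then has at least $n/2$ edges, which shows
  $\OPT\ge\frac n2\min d$. Recursive use of the separator theorem for
  minor-free graphs gives, for any $\delta>0$, a set~$Z$ of at most
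  $\delta n$ vertices such that all components of $G-Z$ have
  $O(\delta^{-2})$ vertices~\cite{alon90,lipton80}. We choose
  $\delta\coloneqq\eps/(2W)$. If $Z$ is empty, we are done. Otherwise,
  we identify $Z$ to a single vertex~$z$, which costs at most
  $\eps\,\OPT$ by Lemma~\ref{lem:monotone}(c).

  Each component of $G-Z$ together with~$z$ forms a
  $K_{h+1}$-minor-free instance. As these instances share only~$z$, a
  path with both ends in one of them does not leave it. Thus their
  revenues add up.
\end{proof}

\section{Main complexity result}
\label{sec:complexity}

We reduce from the following form of Marx's grid tiling
problem~\cite{marx07}. The vertices of the grid are called
\emph{cells}, and $U$ is the set of cells.

\medskip

(GRID) Given integers $\kappa\ge2$ and~$N$ and, for each edge of the
$\kappa\times\kappa$ grid, a list of allowed pairs of values from
$\{1,\dots,N\}$ for its two ends, can values be assigned to the cells
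such that every grid edge receives an allowed pair?

\medskip

The problem of finding a clique of size~$\kappa$ reduces to GRID in
the standard way. The values are pairs $(a,b)$ of vertices, where a
diagonal cell requires $a=b$ and every other cell requires $a$ and~$b$
to be adjacent. Neighbors in a row must agree on~$a$, and neighbors in
a column must agree on~$b$. So GRID is W[1]-hard in~$\kappa$.

We proceed in two steps. The first one expresses GRID as an
independent set problem with a bottleneck term for each cell. Consider
a grid edge $g=\{u,u'\}$ with list $(x_1,x_1'),\dots,(x_s,x_s')$. By
repeating pairs, we may assume $s=s_g\ge2$. Its gadget contains a path
\[
  q_1,\,p_2,\,q_2,\,\dots,\,p_{s-1},\,q_{s-1},\,p_s
\]
and, for $i=1,\dots,s$, four more vertices $z_i,z_i',y_i,y_i'$. Both
$z_i$ and~$z_i'$ are adjacent to those of $p_i$ and~$q_i$ that exist,
and there are edges $\{y_i,z_i\}$ and $\{y_i',z_i'\}$. Let $\Gamma$ be
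the disjoint union of all gadgets and $F$ its vertex set. We call the
elements of~$F$ \emph{facilities}, and we say that $y_i$ is
\emph{attached} to~$u$ and $y_i'$ to~$u'$.

Put $\Lambda\coloneqq2|F|+|U|+1$ and $A\coloneqq12\Lambda N$. The
attached facilities receive the weights $w(y_i)\coloneqq12\Lambda x_i$
and $w(y_i')\coloneqq12\Lambda x_i'$. Let $S$ be the sum of these
weights over all gadgets, and let $M\coloneqq2S+|U|A+\Lambda$. Every
path vertex has weight~$3M$, and
\[
  w(z_i)\coloneqq M+w(y_i)-\frac{w(y_i)}{\deg(u)}\;,\qquad
  w(z_i')\coloneqq M+w(y_i')-\frac{w(y_i')}{\deg(u')}\;,
\]
where degrees refer to the grid. For $I\subseteq F$, define
\[
  b_I(u)\coloneqq\min\big(\{A\}\cup\{w(y)\mid y\notin I
  \text{ is attached to }u\}\big)\;,\qquad
  \val(I)\coloneqq w(I)+\sum_{u\in U}b_I(u)\;.
\]
Finally, set $K\coloneqq M\sum_g(3s_g-1)+S$. Both $K$ and all values
$\val(I)$ are multiples of~$\Lambda$.

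\begin{lemma}\label{lem:grid}
  The answer to GRID is yes if and only if $\Gamma$ has an independent
  set~$I$ with $\val(I)\ge K$.
\end{lemma}
\begin{proof}
  Given a solution of GRID, let $i$ be the index of the pair used on a
  grid edge. From its gadget, take $q_1,\dots,q_{i-1}$,
  $p_{i+1},\dots,p_s$, both $z_i$ and~$z_i'$, and all $y_j,y_j'$ with
  $j\ne i$. The resulting set~$I$ is independent. It omits exactly
  $\deg(u)$ facilities attached to each cell~$u$, all of the same
  weight, and therefore $\val(I)=K$.

  Conversely, let $I$ be independent with $\val(I)\ge K$. In a gadget,
  call an index~$i$ free if $I$ contains neither $p_i$ nor~$q_i$. If
  $f$ indices are free, then $I$ contains $s-f$ path vertices and at
  most $2f$ of the vertices $z_i,z_i'$. As the path has $2s-2$
  vertices, we have $f\ge1$. So the summands $3M$ and~$M$ in the
  weights contribute at most $M(3s-f)\le M(3s-1)$ for this gadget. All
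  other terms of $\val(I)$ add up to at most $2S+|U|A<M$. Hence every
  gadget has exactly one free index~$i$, and $z_i,z_i'\in I$.

  For a cell~$u$, let $Y_u$ consist of the $\deg(u)$ facilities
  attached to~$u$ whose index is free. They do not belong to~$I$, so
  \[
    \val(I)\le K+\sum_{u\in U}\Big(\min_{y\in Y_u}w(y)
      -\frac1{\deg(u)}\sum_{y\in Y_u}w(y)\Big)\;.
  \]
  No summand is positive, so all of them vanish. This means that the
  pairs selected by the free indices agree on every cell.
\end{proof}

The second step realizes $\val$ as a revenue. Independence is enforced
by a variant of the vertex cover gadget of~\cite{cardinal13}. The term
$b_I(u)$ arises as the highest price at which the leader can keep~$u$
apart from the rest of the graph.

\begin{theorem}\label{thm:hard}
  StackMST is W[1]-hard in the treewidth, even if $G$ is planar, $E^f$
  is a tree, and all costs are polynomially bounded integers. More
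  precisely, finding a clique of size~$\kappa$ reduces in polynomial
  time to such instances of treewidth~$O(\kappa)$.
\end{theorem}
\begin{proof}
  Let $R\coloneqq w(F)+|U|A+\Lambda$. The vertices of~$G$ are the
  facilities, the cells, and $R$ \emph{clients} for each edge
  of~$\Gamma$. Each client is joined by leader's edges to both ends of
  its edge of~$\Gamma$. Let $n_c$ be the total number of clients. The
  follower's edges are the following:
  \begin{itemize}
  \item a spanning tree on the clients, with all costs equal to~$1$,
  \item for each facility~$v$, an edge of cost~$w(v)$, which leads to
    its cell if $v$ is attached and to one of its adjacent clients
    otherwise,
  \item for each cell, an edge of cost~$A$ to a client.
  \end{itemize}
  Each edge of the last two kinds gets a parallel leader's edge,
  unless it has one already. We call this leader's edge the
  \emph{twin edge} of the facility or cell. The construction has
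  polynomial size, and $E^f$ is a spanning tree.

  We first make the remaining choices so that $G$ is planar. Draw the
  path of each gadget across its grid edge $\{u,u'\}$, with all
  $z_i,y_i$ on the side of~$u$ and all $z_i',y_i'$ on the side
  of~$u'$. This embeds $\Gamma$ together with the edges between cells
  and attached facilities. Replace each edge of~$\Gamma$ by its $R$
  paths of length two. For each cell~$u$, choose an attached
  facility~$y$ and a client that is next to~$u$ in the cyclic order
  around~$y$, and draw the edge from~$u$ to this client alongside the
  path through~$y$. We now have a connected plane graph.

  Inside each face, join the clients that appear consecutively on its
  boundary. The edges not incident to a client form a forest, which
  does not separate the plane. So one can pass from any face to any
  other by crossing only edges incident to clients, and two faces
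  sharing such an edge share a client. The new edges therefore connect
  all clients, and we keep a spanning tree of them. Parallel edges can
  be added without crossings. Every vertex has distance $O(1)$ from a
  cell, and neighboring cells have distance~$O(1)$. A planar graph of
  radius~$r$ has treewidth at most $3r+1$~\cite{robertson84}, so $G$
  has treewidth~$O(\kappa)$.

  By Lemma~\ref{lem:grid}, it remains to show that $\OPT\ge n_c+K$ if
  and only if some independent set~$I$ satisfies $\val(I)\ge K$.

  Given such a set, let $X$ contain, for each client, one edge to a
  facility outside~$I$. Add the twin edges of all cells and of all
  facilities in~$I$. Then $X$ is a forest, so $\pi_X(e)\ge1$ for all
  $e\in X$. The twin edge of $v\in I$ is the only edge of~$X$ at~$v$,
  and the only follower's edge at~$v$ costs~$w(v)$. Thus this twin
  edge earns~$w(v)$. The twin edge of a cell~$u$ is the only edge
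  of~$X$ leaving the set formed by~$u$ and its attached facilities
  in~$I$. All follower's edges leaving this set cost at
  least~$b_I(u)$. Altogether, $\rev(X)\ge n_c+\val(I)\ge n_c+K$.

  For the other direction, consider prices with revenue $\rho\ge
  n_c+K$, and let $T$ be the follower's tree. Call a facility
  \emph{open} if $T$ contains a leader's edge of price at most~$1$
  between it and a client. Let $I$ be the set of the other facilities,
  and let $n_o$ be the number of clients adjacent to an open facility.
  If two sold edges join the same facility to clients, then both have
  price at most~$1$ by Lemma~\ref{lem:prices}. So each facility
  in~$I$, like each cell, has at most one sold edge to a client. At
  most $n_o+|F|+|U|$ clients are thus incident to sold edges. Root $T$
  at a cell. Each remaining client is joined to its parent by a
  follower's edge, so the weight of~$T$ is at least
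  \[
    \rho+n_c-n_o-|F|-|U|\;.
  \]
  On the other hand, take the client tree, one edge of price at
  most~$1$ from each open facility to a client, the follower's edge of
  each facility in~$I$, and for each cell~$u$ a follower's edge of
  cost $b_I(u)$ to a client or an open facility. These edges connect
  all vertices and weigh at most $n_c+|F|+\val(I)$. Since $T$ is a
  minimum spanning tree, we obtain
  \[
    \rho<n_o+\val(I)+\Lambda\;.
  \]
  If $I$ contained both ends of an edge of~$\Gamma$, then $n_o\le
  n_c-R$ and hence $\rho<n_c$, a contradiction. So $I$ is independent.
  Moreover, $\val(I)>K-\Lambda$, which implies $\val(I)\ge K$.
\end{proof}

\section{Fixed-parameter tractability}
\label{sec:fpt}

The reduction above uses many distinct costs, and the next theorem
shows that this is necessary. The dynamic program follows the one
of~\cite{cardinal13} in recording bottleneck distances inside and
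outside a subgraph. The improvement comes from the fact that these
distances describe a chain of partitions, which can be stored as a
tree.

\begin{theorem}\label{thm:dp}
  For $t,k\ge2$, instances with treewidth at most~$t$ and at most $k$
  distinct costs can be solved in time $(tk)^{O(t)}\poly$. In
  particular, StackMST can be solved in time $n^{O(t)}\poly$.
\end{theorem}
\begin{proof}
  For an edge set~$H$, let $\partial H$ be the set of vertices
  incident both to an edge in~$H$ and to an edge outside~$H$. A tree
  decomposition of width $O(t)$ can be found in time
  $2^{O(t)}\poly$~\cite{bodlaender16}. It yields a branch
  decomposition of width~$O(t)$~\cite{robertson91}, that is, a
  recursive bipartition of $E^\ell\cup E^f$ down to single edges in
  which every occurring set~$H$ satisfies $|\partial H|=O(t)$.

  In this proof, disconnected vertices are given the bottleneck
  distance $\max d$, which does not affect any~$\pi_X(e)$. The
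  \emph{pattern} of a weighted graph~$J$ on a vertex set~$B$, written
  $J|_B$, is the complete graph on~$B$ weighted by the bottleneck
  distances in~$J$. If $J$ meets another graph only in~$B$, then
  replacing $J$ by $J|_B$ in their union preserves all bottleneck
  distances between the remaining vertices. A pattern is determined by
  any of its minimum spanning trees. Hence there are at most
  $(|B|(k+1))^{|B|}$ patterns on~$B$, and they can be enumerated.

  For patterns $\alpha,\beta$ on~$\partial H$, consider all
  $X\subseteq H\cap E^\ell$ with $(X\cup(H\cap E^f))|_{\partial
    H}=\alpha$. For each of them, sum over $e\in X$ the bottleneck
  distance of the ends of~$e$ in
  \[
    (X\setminus\{e\})\cup(H\cap E^f)\cup\beta\;.
  \]
  Let $f_H(\alpha,\beta)$ be the maximum of these sums, or $-\infty$
  if there is no such~$X$. For $|H|=1$, it can be computed directly.
  If $H$ is split into $H_1$ and~$H_2$, the replacement property gives
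  \[
    f_H(\alpha,\beta)=\max\Big\{
      f_{H_1}\big(\alpha_1,(\alpha_2\cup\beta)|_{\partial H_1}\big)
     +f_{H_2}\big(\alpha_2,(\alpha_1\cup\beta)|_{\partial H_2}\big)
    \Big\}\;,
  \]
  where the maximum runs over all patterns $\alpha_1$ on $\partial
  H_1$ and $\alpha_2$ on~$\partial H_2$ with
  $(\alpha_1\cup\alpha_2)|_{\partial H}=\alpha$. For $H=E^\ell\cup
  E^f$, the boundary is empty and the only entry equals
  $\max_X\rev(X)$. An optimum solution is found by tracing back the
  maxima. The last claim holds because $k<n$ in a reduced instance.
\end{proof}

By Theorem~\ref{thm:hard}, a running time of $f(t)n^{o(t)}\poly$ would
allow us to find cliques of size~$\kappa$ in $N$-vertex graphs in time
$f'(\kappa)N^{o(\kappa)}$. If a small error is accepted, however, the
treewidth can be removed from the exponent of~$n$.

\begin{corollary}\label{cor:fptas}
  A $(1-\eps)$-approximate solution can be computed in time
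  $(t/\eps)^{O(t)}\poly$ in graphs of treewidth~$t$.
\end{corollary}
\begin{proof}
  Combine Lemma~\ref{lem:round} with Theorem~\ref{thm:dp}, and use
  $(\ln n)^a\le a!\,n$ for integers $a\ge0$.
\end{proof}

\section{Approximation algorithms for minor-free graphs}
\label{sec:algo}

We now show how to reach small treewidth without touching the
follower's edges. We rely on the following theorem of Demaine,
Hajiaghayi, and Kawarabayashi~\cite{demaine05}, whose planar case is
Baker's layering~\cite{baker94}.

\begin{theorem}[\cite{demaine05}]\label{thm:dhk}
  For every integer $t\ge2$, the vertices of a $K_h$-minor-free graph
  can be partitioned in polynomial time into $t$~classes such that
  deleting any one class leaves a graph of treewidth~$O(t)$.
\end{theorem}

Our separators consist of few vertices and a light set of leader's
edges. A similar trade-off was used for the planar traveling salesman
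problem by Arora \emph{et al.}~\cite{arora98}. The additional
requirement here is that the light edges avoid a prescribed forest.

\begin{lemma}\label{lem:separator}
  There is a constant $C=C(h)$ with the following property. Let
  $G=(V,E^\ell\cup E^f)$ be $K_h$-minor-free, where $E^f$ is a forest.
  Let $w\colon E^\ell\to\mathbb{Q}_{\ge0}$, $Q\subseteq V$, and an
  integer $t\ge2$ be given. In time $2^{O(t)}\poly$, one can find
  $S\subseteq V$ and $D\subseteq E^\ell$ with $|S|\le Ct$ and $w(D)\le
  Cw(E^\ell)/t$ such that every component of $G-S-D$ contains at most
  $|Q|/2$ vertices of~$Q$.
\end{lemma}
\begin{proof}
  Write $\omega\coloneqq w(E^\ell)$. The \emph{load} of a vertex is
  the weight of its incident leader's edges, so the total load
  is~$2\omega$. Root every tree of $(V,E^f)$ and process it from the
  leaves upwards. Whenever the remaining subtree at a vertex has load
  greater than $\omega/t^2$, mark the vertex and cut off this subtree.
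  Fewer than $2t^2$ vertices are marked. If a tree of $(V,E^f)$
  contains more than half of~$Q$, also mark a vertex whose removal
  splits it into parts with at most half of~$Q$ each. Finally, mark
  the lowest common ancestor of any two marked vertices in the same
  tree. In total, at most $4t^2$ vertices are marked.

  We call the components of $(V,E^f)$ without the marked vertices
  \emph{pieces}. A piece has load at most $\omega/t^2$ and contains at
  most half of~$Q$. At most one follower's edge leaves it upwards. At
  most one leaves it downwards, since otherwise it would contain the
  lowest common ancestor of two marked vertices.

  Contracting all pieces gives a $K_h$-minor-free graph~$\hat G$. A
  vertex of~$\hat G$ is \emph{special} if it is marked or if it is a
  piece left by two follower's edges. Such a piece is determined by
  the marked vertex below it, so there are at most $8t^2$ special
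  vertices. To \emph{isolate} a marked vertex means to add it to~$S$.
  To isolate a piece means to add all its incident leader's edges
  to~$D$, and its at most two neighbors in the forest to~$S$.

  Apply Theorem~\ref{thm:dhk} to~$\hat G$. Fewer than half of the
  classes contain more than $16t$ special vertices, and fewer than
  half have load greater than $4\omega/t$. Choose a class~$P$ of
  neither kind. Isolate its special vertices. For all other pieces
  in~$P$, only add their incident leader's edges to~$D$. Each of these
  pieces retains at most one edge to the rest of the graph. Adding
  them to $\hat G-P$, with this edge if its other end is not in~$P$,
  therefore gives a graph~$\hat G'$ of treewidth~$O(t)$.

  Compute a tree decomposition of~$\hat G'$ of
  width~$O(t)$~\cite{bodlaender16}. It has a bag~$B$ such that every
  component of $\hat G'-B$ represents at most $|Q|/2$ vertices of~$Q$.
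  Isolate all vertices of~$B$. Now every component of $G-S-D$ is an
  isolated piece or is mapped into one component of $\hat G'-B$. In
  both cases it contains at most half of~$Q$. Moreover,
  \[
    |S|\le2(16t+|B|)=O(t)\quad\text{and}\quad
    w(D)\le\frac{4\omega}t+|B|\frac{\omega}{t^2}=O(\omega/t)\;.\qedhere
  \]
\end{proof}

\begin{theorem}\label{thm:structure}
  Let $G$ be $K_h$-minor-free, let $E^f$ be a forest, and let $w\colon
  E^\ell\to\mathbb{Q}_{\ge0}$. In time $n^{O(1/\eps)}\poly$, one can
  find $D\subseteq E^\ell$ with $w(D)\le\eps\,w(E^\ell)$ such that
  $G-D$ has treewidth $O(\eps^{-1}\log n)$.
\end{theorem}
\begin{proof}
  Let $t\coloneqq\lceil2C(1+\log n)/\eps\rceil$. We build a tree
  decomposition recursively. A call receives a subgraph $G'=(V',E')$
  and a set $B\subseteq V'$ with $|B|\le4Ct$, which has to be
  contained in the root bag. The first call is $(G,\emptyset)$. If
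  $V'=B$, a single bag suffices.

  Otherwise, apply Lemma~\ref{lem:separator} to~$G'$ twice, with $Q=B$
  and with $Q=V'\setminus B$. Let $S'$ and~$D'$ be the unions of the
  resulting sets. Add $D'$ to~$D$ and create the root bag $B\cup S'$,
  which has at most $6Ct$ vertices. For each component~$K$ of
  $G'-D'-(B\cup S')$, let $B_K$ be its set of neighbors in $G'-D'$.
  The set $K\cup(B_K\setminus S')$ is connected in $G'-S'-D'$, and
  $B_K\setminus S'\subseteq B$. Consequently,
  \[
    |B_K|\le|S'|+|B|/2\le4Ct\quad\text{and}\quad
    |K|\le|V'\setminus B|/2\;.
  \]
  We recurse with the set~$B_K$ on the graph with vertices $K\cup B_K$
  and all edges of $G'-D'$ having an end in~$K$. The root of the
  resulting decomposition becomes a child of the bag $B\cup S'$.

  This yields a tree decomposition of $G-D$ of width less than~$6Ct$.
  As $|V'\setminus B|$ is at least halved in each step, edges are
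  deleted on at most $1+\log n$ levels of the recursion. The subgraphs
  on one level are edge-disjoint, so each level adds weight at most
  $2Cw(E^\ell)/t$ to~$D$.
\end{proof}

We would like to apply Theorem~\ref{thm:structure} with the optimum
prices as weights. Since these are unknown, we use the multiplicative
weights method~\cite{arora12} to obtain a short list of sets~$D$, one
of which is good for them.

\begin{theorem}\label{thm:scheme}
  Let $L\coloneqq\log\min\{n,W/\eps\}$. In $K_h$-minor-free graphs, a
  $(1-\eps)$-approximate solution of StackMST can be computed
  deterministically in time
  \[
    (L/\eps)^{O(L/\eps)}\,\poly\;.
  \]
\end{theorem}
\begin{proof}
  By Lemmas~\ref{lem:reduced}, \ref{lem:round}, and~\ref{lem:small},
  it suffices to consider a $K_{h+1}$-minor-free instance with
  $2^{O(L)}$ vertices and $(L/\eps)^{O(1)}$ distinct costs, in which
  $E^f$ is a tree. Let $m\coloneqq|E^\ell|$ and
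  $r\coloneqq\lceil\eps^{-1}\log(2m)\rceil$. Start with $w\equiv1$. In
  round $i=1,\dots,r$, compute a set~$D_i$ by
  Theorem~\ref{thm:structure}, solve StackMST on $G-D_i$ by
  Theorem~\ref{thm:dp}, and double the weights of the edges in~$D_i$.
  Return the best solution found. Each graph $G-D_i$ has treewidth
  $O(L/\eps)$, which gives the running time.

  The total weight grows by a factor of at most $1+\eps$ per round. If
  an edge belongs to $s$ of the sets~$D_i$, then
  $2^s\le m(1+\eps)^r$, and so $s\le\log m+2\eps r\le3\eps r$. Let $X$
  be an optimum solution. Averaging over the rounds shows that some
  $i$ satisfies
  \[
    \sum_{e\in X\cap D_i}\pi_X(e)\le3\eps\rev(X)\;.
  \]
  By Lemma~\ref{lem:monotone}(a), the solution $X\setminus D_i$ of
  $G-D_i$ has value at least $(1-3\eps)\rev(X)$. Together with the
  initial reductions, we lose at most $6\eps\,\OPT$. Replacing $\eps$
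  by $\eps/6$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:ptas}
  For fixed~$\eps$, StackMST in $K_h$-minor-free graphs, and in
  particular in planar graphs, can be approximated within a factor of
  $1-\eps$ in time $n^{O(\log\log n)}\poly$. If $W\le n^{O(1/\log\log
    n)}$, this is a polynomial-time approximation scheme. If $W$ is
  bounded, the degree of the polynomial does not depend on~$\eps$.
\end{corollary}

In contrast to the general problem, the planar problem is therefore
not APX-hard, unless NP$\,\subseteq\,$DTIME$(n^{O(\log\log n)})$. For
arbitrary costs, we can still achieve polynomial time by concentrating
on one range of prices.

\begin{corollary}\label{cor:loglog}
  StackMST in $K_h$-minor-free graphs admits a polynomial-time
  $O(\log\log n)$-approximation algorithm.
\end{corollary}
\begin{proof}
  Assume $n\ge16$. Let $\sigma\coloneqq\lceil n^{1/\log\log n}\rceil$
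  and $\theta_i\coloneqq\Delta/\sigma^i$, and let $r=O(\log\log n)$ be
  minimal with $\theta_r\le\Delta/(2n)$. For $i=1,\dots,r$, define
  \[
    g_i(c)\coloneqq
    \begin{cases}
      0, & \text{if } c\le\theta_i,\\
      \min\{c,\theta_{i-1}\}, & \text{otherwise,}
    \end{cases}
  \]
  and let $\OPT_i$ be the optimum value for the costs $g_i\circ d$.
  Every $c\le\Delta$ satisfies $c\le\theta_r+\sum_ig_i(c)$. Applying
  this to an optimum solution with fewer than $n$ edges, we get
  $\sum_i\OPT_i\ge\OPT/2$ from Lemma~\ref{lem:monotone}(b)
  and~\eqref{eq:delta}. Each of the $r$ instances has cost ratio at
  most~$\sigma$, so Corollary~\ref{cor:ptas} finds a solution of value
  at least $\OPT_i/2$ in polynomial time. Since $g_i(c)\le c$, the
  best of these solutions earns at least $\OPT/(4r)$ in the original
  instance.
\end{proof}

\section{Conclusion}
\label{sec:conc}

We have determined the parameterized complexity of StackMST with
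respect to treewidth. The problem is W[1]-hard already in planar
graphs, while it becomes fixed-parameter tractable if the number of
distinct costs is a second parameter or if a small error is allowed.
We also obtained an approximation scheme for all graphs excluding a
fixed minor.

It remains open whether planar instances with arbitrary costs admit a
scheme running in polynomial time. The extra factor $\log\log n$ in
our exponent arises because the separators have $O(\log n)$ vertices,
and the dynamic program stores $O(\log\log n)$ bits for each of them.
A constant number of bits per vertex, on average, would close the gap.
Since Theorem~\ref{thm:structure} makes no reference to pricing, it
may also be useful for other problems in which a given spanning tree
has to stay intact.

\end{document}
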